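# Distance-Independent Multipartite Entanglement from One Tunnelling Pulse in a Two-Band Magnetic Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Within the two-component Bose–Hubbard model, a square magnetic lattice with two magnetic bands is shown to produce a Greenberger–Horne–Zeilinger (GHZ) state among arbitrarily many, arbitrarily distant parties. The time needed does not depend on their number or separation. Independent condensates, each with $n$ atoms in each of two internal states, tunnel during one uniform pulse of strength $J$. The atoms in the wells not held by the parties are then counted in a fixed basis. No shared Bell pairs, entangling gates, adaptive measurements or postselection are needed. We prove that the infidelity is exponentially small in the number of wells per party, for any ratio of interaction to tunnelling, once $n$ exceeds a size-independent constant. The pulse lasts a time of order $1/(J\sqrt n)$, which is optimal for parties holding single wells.

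## 1. INTRODUCTION

Entanglement between many distant qubits is a basic resource for quantum information processing, and it is hardest to create where sites cannot be driven individually. Permanent magnetic lattices are an example: the film fixes the trap pattern, and the natural control is a uniform bias field [1]. Abdelrahman, Hannaford, Vasiliev and Alameh [2] proposed a lattice whose wells fall into discrete magnetic bands, meaning groups with a common field minimum. In their scheme, Bell pairs placed at the centre spread into a multipartite state when the bias field lowers the barriers. They gave no target state, fidelity or preparation time.

Quantitative schemes are known for oscillator chains [3,4] and two-dimensional qubit arrays [5]. Their duration grows with distance, as light-cone bounds for bosons also require [6]. Measurement can remove this dependence. Constant-time GHZ preparation is known with Ising gates [7,8] and survives imperfect gate angles in two dimensions [9,10]. Noise-tolerant Bell pairs can also be made in one shot in the plane [11]. These methods need engineered couplings between qubits. Ballistic linear-optical schemes such as [12] use entangled input states, while Gaussian measurements on Gaussian networks give only exponentially decaying entanglement [13].

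Independent condensates offer another route, because detecting their interference establishes a relative phase [14]. An ambiguity in that phase can leave a cat state [15,16]. Dunningham, Burnett, Roth and Phillips [16] showed this numerically for three condensates detected in the far field, and raised the question of larger arrays.

Here we prove that ordinary nearest-neighbour tunnelling and atom counting give long-range GHZ entanglement in a lattice of any size. To our knowledge, this is the first distance-independent guarantee for a Bose–Hubbard quench from a product state. We take the phase ambiguity from [15,16], and the use of a conserved parity with domain-wall decoding from [9,10,17]. The new steps are a sign measurement performed by spin-independent tunnelling, and a bound on its correlated errors under the full, unbounded, interacting Hamiltonian.

## 2. THE TWO-BAND MAGNETIC LATTICE

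The wells occupy a finite subset $\Lambda$ of $\mathbb Z^2$ (Fig. 1). For $1\le i,j\le L$, a cell with origin $R=i(4,-2)+j(2,4)$ contains four loaded wells, called *sources*, at $R$, $R+(2,0)$, $R+(0,2)$ and $R+(2,2)$. The source at $R$ is the *key well* of the cell. The set $\Lambda$ contains all sources and their neighbours. Every other well starts empty and is called a *probe*. Sources and probes form the two magnetic bands.

```
y= 4   . o K + S + S + S
       o . + . o . + . +
y= 2   S + S o . o K + S
       + . + . o . + . o
y= 0   K + S + S + S o .
       + . o . + . + . o
y=-2   S o . o K + S + S
```

**Fig. 1.** The loading pattern for $0\le x\le 8$. Every symbol is a well. K and S are sources, K being a key well. The probes are links (+), monitors (o) and other empty wells (.). Tunnelling acts on all nearest-neighbour bonds.

The infinite pattern consists of the points $(2x,2y)$ with $x+2y\not\equiv4 \pmod 5$. Each source $v$ therefore has a neighbouring probe $v'$, its *monitor*, that touches no other source. The probe midway between two sources at distance 2 along an axis is their *link*, and it touches only those two sources.

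The key wells form an $L\times L$ grid. Each grid edge $b$ is assigned a path of four sources and three links, either
$$R,\ R+(2,0),\ R+(4,0),\ R+(4,-2)\qquad\text{or}\qquad R,\ R+(2,0),\ R+(2,2),\ R+(2,4).$$

The atoms have two equally trapped internal states $\sigma=\uparrow,\downarrow$, for which the clock states of $^{87}$Rb are an approximate example [18]. We keep one orbital per well and set $\hbar=1$. While the barriers are lowered,
$$H=-\sum_{\langle xy\rangle,\sigma}J_{xy}\,(a^\dagger_{x\sigma}a_{y\sigma}+\text{h.c.})+\sum_x\Big[E_xN_x+\frac U2N_x(N_x-1)\Big],\tag{1}$$
where $N_x$ is the number of atoms in well $x$. The initial state $\Psi_0$ has $|n_v,n_v\rangle$ in each source $v$ and vacuum in each probe. Write $N_x^0$ for the initial atom numbers and put $h_x=E_x+U(N_x^0-\tfrac12)$.

Let $t$ be the pulse duration, and let $J>0$, $n\ge1$ and $\bar h$ be nominal values. Two parameters govern the result. The first is
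$$\mu=n(Jt)^2,$$
which sets the number of atoms entering a probe. The second is any $\delta\le1$ such that, throughout the lattice,
$$Jt,\quad t|U|,\quad t|h_x-\bar h|,\quad |J_{xy}/J-1|,\quad |n_v/n-1|\ \le\ \delta.\tag{2}$$
In a uniform lattice, $h_x=\bar h$ holds when the source band lies $2nU$ below the probe band. For any fixed $\mu$, $\delta$ and $U/J$, condition (2) then holds for all large $n$.

**The qubits.** Embed the Fock space of each source mode in $\ell^2(\mathbb Z)$ by allowing negative occupation labels [19]. This is a local isometry. The shift $|q\rangle\mapsto|q-1\rangle$ becomes a unitary $e^{i\theta_{v\sigma}}$, and a number state has a uniformly distributed phase $\theta_{v\sigma}$. Define
$$s_v=\operatorname{sgn}\sin(\theta_{v\uparrow}-\theta_{v\downarrow}),$$
and let $X_x$ exchange $\uparrow$ and $\downarrow$ in well $x$. Then $s_v$ and $X_v$ are anticommuting Hermitian operators with square one, so they define a qubit. In terms of the modes
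$$c=(a_\uparrow+a_\downarrow)/\sqrt2,\qquad d=(a_\uparrow-a_\downarrow)/\sqrt2,$$
the exchange acts on physical states as $X_x=(-1)^{d_x^\dagger d_x}$.

**The procedure.** There are $m\ge2$ parties. Party $\alpha$ holds a set $A_\alpha$ of $k$ consecutive key wells in a row of the grid, with $k$ odd. The sets are disjoint, and their positions are otherwise arbitrary.

1. Apply (1) for the time $t$.
2. In every well not held by a party, count the atoms in modes $c$ and $d$. Call the results $\nu^c_x,\nu^d_x$.
3. For a link $w$ between sources $u$ and $v$, form $\Delta^c=\nu^c_w-\nu^c_{u'}-\nu^c_{v'}$, and likewise $\Delta^d$. The sign of the link is $\operatorname{sgn}(\Delta^c\Delta^d)$, with $\operatorname{sgn}0=1$. Let $r_b$ be the product of the three link signs on the path of $b$.
4. Choose signs $g_v$ on the key wells to minimise the number of grid edges $b=uv$ with $g_ug_v\ne r_b$. This is a planar Ising ground-state problem, solvable in polynomial time [20].

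The qubit of party $\alpha$ is the subsystem whose Pauli operators are
$$\bar Z_\alpha=\operatorname{sgn}\sum_{v\in A_\alpha}g_vs_v,\qquad \bar X_\alpha=\prod_{v\in A_\alpha}X_v.\tag{3}$$
Party 1 applies $\bar Z_1$ if the total $d$ count is odd. For $k=1$, the counts serve only to fix a Pauli frame.

## 3. LONG-RANGE ENTANGLEMENT OF THE MULTIPARTITE SYSTEM

Let $F$ be the fidelity of the $m$ qubits with $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$, averaged over all counting outcomes. Below, $C$ denotes an absolute constant that may change from line to line.

**Theorem 1.** *Suppose that $\mu\ge1$ and that (2) holds. For every $L$, every $m$ and every placement of the parties,*
$$F\ge1-m\,\eta^{\,k},\qquad \eta=C\big(\mu^{-1/8}+\delta\mu^2\big)^{1/64}.\tag{4}$$

Fix $\mu$ and $\delta$ once so that $\eta\le\frac12$. Then $k\ge\log_2(m/\varepsilon)$ gives $F\ge1-\varepsilon$. At fixed $n$ and $t$, one pulse can thus entangle of order $L^2/\log L$ parties with fidelity tending to one. Alternatively, for given $m$ and $\varepsilon$, large $\mu$ and small $\delta$ give $F\ge1-\varepsilon$ with one well per party. The procedure does not use the values of $n_v$, so (4) also holds for mixtures of initial states satisfying (2).

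**Corollary.** *If all $L^2$ key wells are left uncounted, the mean size of their largest genuinely entangled group is at least $(1-4\eta)L^2$.*

**Theorem 2.** *Suppose only that $n_v\le2n$ and $|J_{xy}|\le2J$. Any measurement of the other wells after the pulse, followed by any local operations and classical communication, gives*
$$F\le\tfrac12+Ck\sqrt n\,Jt.$$

Hence, for a fixed number of single-well parties and a fixed fidelity between $\frac12$ and 1, the shortest pulse for large $n$ has order $1/(J\sqrt n)$ at every distance.

### 3.1 The solvable part of the pulse

For the analysis, imagine measuring all source phases and all probe counts after the pulse. These observables commute. Call a grid edge $b=uv$ *wrong* if $r_b\ne s_us_v$.

On the enlarged space, set $a|q\rangle=\sqrt{q_+}\,|q-1\rangle$, where $q_+=\max(q,0)$. The physical subspace is then invariant under $H$. Put $D_x=N_x-N_x^0$. After dropping a constant and a multiple of the conserved total atom number,
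$$tH=H_0+\sum_xW_x,\qquad H_0=-\sqrt\mu\sum_{w\text{ probe},\,\sigma}\big(a^\dagger_{w\sigma}B_{w\sigma}+\text{h.c.}\big).\tag{5}$$
Here $B_{w\sigma}$ is the sum of $e^{i\theta_{v\sigma}}$ over the sources $v$ adjacent to $w$. The operator $W_x$ contains the on-site term $t(h_x-\bar h)D_x+\frac12tUD_x^2$. If $x$ is a probe, it also contains half of each tunnelling term of $tH$ between $x$ and another probe, and, for each adjacent source $v$, the term
$$-\sum_\sigma a^\dagger_{x\sigma}\big(tJ_{xv}a_{v\sigma}-\sqrt\mu\,e^{i\theta_{v\sigma}}\big)+\text{h.c.}$$

**Lemma 1.** *In the state $e^{-iH_0}\Psi_0$, each edge is wrong with probability at most $p_0=C\mu^{-1/4}$.*

*Proof.* The phases commute with $H_0$ and are independent and uniform. Given the phases, the probe modes are in coherent states with amplitudes $i\sqrt\mu B_{w\sigma}$, so their counts are independent Poisson variables.

Write $\theta_{v\uparrow}=\chi_v+\phi_v$ and $\theta_{v\downarrow}=\chi_v-\phi_v$, with $\chi_v,\phi_v$ independent and uniform. Up to the factor $i\sqrt\mu$, source $v$ contributes $\sqrt2e^{i\chi_v}\cos\phi_v$ to the $c$ amplitude and $i\sqrt2e^{i\chi_v}\sin\phi_v$ to the $d$ amplitude. Subtracting the monitor counts leaves the conditional means
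$$\langle\Delta^c\rangle=4\mu\cos\phi_u\cos\phi_v\cos(\chi_u-\chi_v),\qquad\langle\Delta^d\rangle=4\mu\sin\phi_u\sin\phi_v\cos(\chi_u-\chi_v).$$
Their product is
$$4\mu^2\sin2\phi_u\,\sin2\phi_v\,\cos^2(\chi_u-\chi_v),$$
whose sign is $s_us_v$ almost surely.

Each $\Delta$ has conditional variance at most $12\mu$. Write its mean as $4\mu y$. By Chebyshev's inequality, it fails to have the strict sign of its mean with probability at most
$$\min\{1,(\mu y^2)^{-1}\}\le\mu^{-1/4}|y|^{-1/2}.$$
The variable $y$ is a product of three sines or cosines of independent uniform angles, so $|y|^{-1/2}$ has a finite mean. A union bound over two modes and three links completes the proof. ∎

### 3.2 Control of the atom numbers

Let $Q_x$ be the sum, over the two modes $\uparrow,\downarrow$ of well $x$, of the absolute deviation of the occupation from its initial value. From $1\le\mu\le\delta^2n$ and $|\sqrt{z_+}-1|\le|z-1|$, a source mode with occupation $q$ satisfies
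$$\big|(J_{xv}/J)\sqrt{q_+/n}-1\big|\le3\delta(1+Q_v).$$
This gives two estimates in the occupation basis.

**(a)** Each $W_x$ is a sum of boundedly many terms, each diagonal or moving one atom along a bond at $x$. Their matrix elements are at most $C\delta\big(\mu+\sum_{|y-x|\le1}Q_y\big)^2$ in modulus.

**(b)** Let $H'=H_0+\sum_x\lambda_xW_x$ with $0\le\lambda_x\le1$. The element of $H'$ that moves an atom along a bond $xy$ is at most $C(\mu+Q_x+Q_y)$ in modulus.

For (b), a source–probe element is at most $C\sqrt{(1+Q_w)(\mu+Q_v)}$, because $\mu\le n$. A probe–probe element is at most $2\delta\sqrt{(1+Q_x)(1+Q_y)}$.

When graded by $\sum_xQ_x$, the operator $H'$ is block banded, with finite blocks and linearly growing off-diagonal norms. By Carleman's criterion, it is essentially self-adjoint on finitely supported vectors. Lemma 2 and estimate (8) below may therefore be derived with a cutoff on $\sum_xQ_x$. The bounds are uniform in the cutoff, and the evolutions converge strongly when it is removed.

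The next lemma uses spatial weights in the spirit of the boson propagation bounds of [6,21].

**Lemma 2.** *There is an absolute constant $\kappa$ with the following property. Let $0\le f\le9$ on $\Lambda$, with $f(y)\le2f(x)$ for all neighbours $x,y$. Put $G_s=e^{-\kappa s}\sum_xf(x)Q_x$. For $0\le s'\le s\le1$,*
$$\big\|e^{G_s}e^{-i(s-s')H'}e^{-G_{s'}}\big\|\le\exp\Big[C\mu(s-s')\sum_xf(x)\Big].\tag{6}$$

*Proof.* Let $\psi(s)$ evolve under $H'$ and put $\varphi=e^{G_s}\psi(s)$. Only the anti-Hermitian part of $e^{G_s}H'e^{-G_s}$ and the time dependence of $G_s$ can change $\|\varphi\|$.

A hop along $xy$ changes $G_s$ by at most $e^{-\kappa s}(f(x)+f(y))\le18$. By (b), the corresponding anti-Hermitian element is at most
$$Ce^{-\kappa s}\big(f(x)+f(y)\big)(\mu+Q_x+Q_y).$$
Apply $2|\varphi_1\varphi_2|\le|\varphi_1|^2+|\varphi_2|^2$ to each pair of coupled components and sum over bonds. Since neighbouring values of $f$ are comparable,
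$$\frac{d}{ds}\|\varphi\|^2\le(C-2\kappa)\langle\varphi,G_s\varphi\rangle+C\mu\sum_xf(x)\,\|\varphi\|^2,$$
with $C$ independent of $\kappa$. Take $2\kappa=C$ and integrate. ∎

### 3.3 Joint errors in the interacting lattice

In a large lattice, the true state is not close to $e^{-iH_0}\Psi_0$ in norm. We therefore expand only in the perturbations near a chosen set of edges, and keep all others exactly.

**Lemma 3.** *In the state $e^{-itH}\Psi_0$, every set $S$ of grid edges satisfies*
$$\Pr(\text{all }b\in S\text{ are wrong})\le p^{|S|},\qquad p=C\big(\mu^{-1/8}+\delta\mu^2\big)^{1/8}.$$

*Proof.* Let $\Omega_b$ be the set of wells within lattice distance 2 of the four sources on the path of $b$. Divide the edges into eight classes by their direction and the parities of $i$ and $j$. A path has diameter 6, and distinct paths in one class are translates by a lattice distance of at least 12. So the sets $\Omega_b$ within a class are disjoint. One class contains at least an eighth of $S$. It therefore suffices to treat $S$ within one class and prove the bound without the outer exponent $1/8$.

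Put $V_b=\sum_{x\in\Omega_b}W_x$. For $\lambda\in[0,1]^S$, define
$$H(\lambda)=H_0+\sum_xW_x-\sum_{b\in S}(1-\lambda_b)V_b.$$
For $T\subseteq S$, let $\Psi_T=e^{-iH(\mathbf 1_T)}\Psi_0$, and set
$$\Phi_T=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\Psi_{T'}.$$
Up to a phase, the true state is $\Psi_S=\sum_{T\subseteq S}\Phi_T$. Let $\Pi_T$ project onto the event that all edges of $T$ are wrong. We bound $\|\Pi_S\Phi_T\|$ in two ways.

*First bound.* If $\lambda_b=0$, no remaining $W_x$ acts on the sources, links or monitors used by $b$. The phases of these sources are then conserved. These links and monitors appear only in their own terms of $H_0$, which involve no other sources.

Consequently, for all edges with $\lambda_b=0$, the joint law of these phases and counts is the same as under $H_0$. Their errors are independent, because they involve disjoint wells. Lemma 1 gives $\|\Pi_{S\setminus T}\Psi_{T'}\|\le p_0^{(|S|-|T|)/2}$ whenever $T'\subseteq T$. Hence
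$$\|\Pi_S\Phi_T\|\le2^{|T|}p_0^{(|S|-|T|)/2}.\tag{7}$$

*Second bound.* The vector $\Phi_T$ is the integral over $[0,1]^T$ of the mixed derivative $\prod_{b\in T}\partial_{\lambda_b}\,e^{-iH(\lambda)}\Psi_0$, with $\lambda=0$ outside $T$. By Duhamel's formula, this derivative is an integral over times $(s_b)\in[0,1]^T$. The integrand is the evolution under $H(\lambda)$ with exactly one insertion of $-iV_b$ at each time $s_b$.

Let $R_b$ be the first key well on the path of $b$. For $T'\subseteq T$, let $G^{T'}_s$ be the weight of Lemma 2 with
$$f(x)=\mu^{-1}\sum_{b\in T'}2^{-|x-R_b|_1}.$$
This $f$ satisfies the hypotheses of that lemma, and $\sum_xf(x)\le9|T|/\mu$.

Start with the weight $G^T_0$, for which $e^{G_0^T}\Psi_0=\Psi_0$. At the insertion of $V_b$, remove $b$ from the weight. The removed part is at least $(C\mu)^{-1}$ times the sum of $Q_x$ over the wells on which $V_b$ acts. One hop changes the remaining weight by at most 18. By (a), for $b\in T'$,
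$$\big\|e^{G_s^{T'\setminus\{b\}}}\,V_b\,e^{-G_s^{T'}}\big\|\le C\delta\sup_{z\ge0}(\mu+z)^2e^{-z/(C\mu)}\le C\delta\mu^2.$$
The intervals between insertions have total length one, so by (6) they contribute at most $e^{C|T|}$ in all. No weight remains after the last insertion. Thus
$$\|\Phi_T\|\le\zeta^{|T|},\qquad\zeta=C\delta\mu^2.\tag{8}$$

Take the geometric mean of (7) and (8) and sum over $T$:
$$\|\Pi_S\Psi_S\|^2\le\big(\sqrt{2\zeta}+p_0^{1/4}\big)^{2|S|}\le\big(4\zeta+2\sqrt{p_0}\big)^{|S|}.$$
This is the required bound. ∎

### 3.4 Long-range order of the decoded signs

The following Peierls argument adapts that of [17] to blocks of wells and to an open grid. Put $\tau_v=g_vs_v$.

**Lemma 4.** *There is a random sign $\tau_\infty$ such that, for any set $A$ of $k$ consecutive key wells in a row, with $k$ odd,*
$$\Pr\Big(\operatorname{sgn}\sum_{v\in A}\tau_v\ne\tau_\infty\Big)\le(Cp^{1/8})^k.$$

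*Proof.* The grid edges across which $\tau$ changes form a cut. By a fixed rule, decompose it into edge-disjoint minimal cuts, called contours. Each contour divides the grid into two connected sides.

On an edge $b=uv$ of a contour, $g_ug_v\ne s_us_v$. So the constraint $g_ug_v=r_b$ holds exactly when $b$ is wrong. Flipping $g$ on one side of the contour exchanges its satisfied and unsatisfied constraints. By the minimality of $g$, at least half of the edges of every contour are wrong.

Consider a contour with $\ell$ edges. If $\ell<L$, some row and some column contain none of its edges, and all such rows and columns lie on one side. Call the other side the inside. It is connected and meets at most $\ell$ rows and $\ell$ columns, so it fits in an $\ell\times\ell$ box. If $\ell\ge L$, designate either side as the inside, and the same conclusion holds.

Multiply $\tau_v$ by $-1$ for each contour that has $v$ inside. The result does not change across any edge. Call this constant $\tau_\infty$.

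A contour is a simple cycle of the planar dual graph. Trace it starting at the outer face if it visits that face. If a given vertex is inside, there are at most $C\ell^2$ choices for the first step and three for each later step. So at most $C_1^\ell$ contours of length $\ell$ have that vertex inside, with $C_1$ absolute.

Put $z=2\sqrt p$. We may assume $C_1\sqrt z\le\frac12$, since otherwise the claim is trivial for large $C$. By Lemma 3, a prescribed family of edge-disjoint contours of total length $\ell$ occurs with probability at most $2^\ell p^{\ell/2}=z^\ell$.

If the majority on $A$ differs from $\tau_\infty$, more than $k/2$ wells of $A$ lie inside contours. A contour of length $\ell$ has at most $\ell$ wells of $A$ inside. The contours with a well of $A$ inside thus have total length at least $k/2$. Summing over such families bounds the probability by
$$z^{k/4}\prod_\gamma\big(1+z^{|\gamma|/2}\big)\le z^{k/4}\exp\Big(k\sum_{\ell\ge1}C_1^\ell z^{\ell/2}\Big)\le\big(e\,z^{1/4}\big)^k,$$
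where $\gamma$ runs over all possible contours with a well of $A$ inside. ∎

### 3.5 The GHZ state

*Proof of Theorem 1.* The global exchange $\prod_xX_x$ commutes with $H$ and fixes $\Psi_0$. After counting, the remaining state is therefore an exact eigenstate of $\prod_\alpha\bar X_\alpha$. Its eigenvalue is $-1$ raised to the total $d$ count. The correction by party 1 makes this eigenvalue $+1$ and does not affect any $\bar Z_\alpha$.

The GHZ projector is $\frac12(1+\prod_\alpha\bar X_\alpha)$ times the projector onto $\bar Z_1=\dots=\bar Z_m$. Hence
$$F=\Pr(\bar Z_1=\dots=\bar Z_m).$$
This probability involves only the probe counts and the signs $s_v$ held by the parties. It is unchanged if the other sources are measured in phase instead of being counted. Lemma 4 and a union bound over the parties give (4). ∎

*Proof of the Corollary.* We may assume $\eta\le\frac14$. The conditional state of the key wells is pure and has definite exchange parity. Suppose it factorises into groups of at most $D$ wells. Each factor then has definite parity, so $\langle s_v\rangle=0$ and correlations between different groups vanish. Thus
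$$\Big\langle\Big(\sum_vg_vs_v\Big)^2\Big\rangle\le DL^2.$$
By Lemma 4 with $k=1$, the average of the left side over outcomes is
$$\mathbb E\Big(\sum_v\tau_v\Big)^2\ge\Big(\sum_v\mathbb E\,\tau_v\tau_\infty\Big)^2\ge(1-2\eta)^2L^4.$$
The largest irreducible factor therefore has mean size at least $(1-4\eta)L^2$. ∎

### 3.6 Optimality of the pulse duration

*Proof of Theorem 2.* We may assume $\mu\le1$, which implies $Jt\le1$. Obtain $\tilde H$ from $H$ by deleting the at most $4k$ bonds that touch $A_1$. The state $\tilde\psi(s)=e^{-is\tilde H}\Psi_0$ is a product across the boundary of $A_1$, and the wells of $A_1$ keep their initial occupations.

Put $y_x=\|N_x^{1/2}\tilde\psi\|$. On-site terms commute with $N_x$, so the Cauchy–Schwarz inequality gives
$$\dot y_x\le2J\sum_{x'\sim x}y_{x'}.$$
Hence $\max_xy_x\le2\sqrt n\,e^{8Js}$. Every probe starts empty, so it has $y_w\le16\sqrt\mu\,e^8\le C$ for $s\le t$. It follows that $\|(H-\tilde H)\tilde\psi(s)\|\le CkJ\sqrt n$, and Duhamel's formula gives
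$$\|e^{-itH}\Psi_0-\tilde\psi(t)\|\le Ck\sqrt n\,Jt.$$
The allowed operations keep $\tilde\psi(t)$ separable between party 1 and the rest, and any such state has GHZ fidelity at most $\frac12$. These operations cannot increase trace distance, which proves the bound. ∎

## 4. CONCLUSION

One uniform tunnelling pulse in a two-band magnetic lattice, followed by a fixed atom count, has been shown to entangle arbitrarily many distant parties. The entangled seed assumed in [2] is unnecessary, and the pulse duration is independent of distance. The guarantee includes on-site interactions and small static disorder in the tunnelling rates, band energies and fillings. As in all measurement-based schemes, the parties must receive the classical record before using the state.

The results concern the model (1), whose parameters have not been derived here from a particular film. The constants are not optimised, and the atom numbers required by the proof are far above those of present lattices. Exact symmetry between the two internal states is also essential. An unequal initial population, a lost atom or a counting error anywhere can reverse the GHZ phase, so the scheme lacks the noise tolerance of gate-based protocols such as [11]. Finding the true threshold in $\mu$, and protecting the parity against loss, remain open.
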